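\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{subsection}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
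\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Descent and Natural Number Objects]{Every Finitely Bicomplete Higher Category with Descent has a Natural Number Object}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{higher category theory, descent, natural number objects, list objects}
\subjclass[2020]{03G30, 18B25, 18N60}

\begin{document}

\begin{abstract}
We prove that an $(\infty,1)$-category with finite limits and finite colimits satisfying descent has a parametrized natural number object, and that the definitions of Lawvere, Freyd and Peano agree in it. Rasekh's theorem assumes in addition a subobject classifier and local Cartesian closure. Sattler and W\"arn removed the first assumption, and we remove the second. The proof replaces objects of partial maps by coequalizers of internal forests. We also disprove two natural strengthenings. Coproducts and a circle with descent do not suffice for a natural number object, and finite colimits with descent do not suffice for list objects, even on $0$-truncated objects.
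\end{abstract}

\maketitle

\section{Introduction}

\subsection{History \& Motivation}

Finite limits and colimits never lead out of the category of finite sets. For spaces the situation is different: a coequalizer of two maps between points is a circle, and one further pullback produces its loop space $\mathbb{Z}$. The computation rests on \emph{descent}, which identifies objects over the circle with objects carrying an automorphism. Descent thus behaves like an axiom of infinity. It is much less clear that it provides recursion, because the universal property of $\Omega S^1$ only allows us to iterate invertible maps.

The theorem of Rasekh \cite{Ras21} says that a finitely bicomplete $(\infty,1)$-category with descent has a natural number object, provided that it is locally Cartesian closed and has a subobject classifier. The classifier serves to cut the natural numbers out of $\Omega S^1$ as a smallest subobject. Rose \cite{Ros20} showed that in homotopy type theory one can use univalent universes instead. The strongest earlier result known to us is due to Sattler and W\"arn \cite{SW24}, who need neither. They construct the natural numbers from the integers using dependent sums, identity types, dependent products and a two-element type with descent. The categorical form of their result is that a \emph{locally Cartesian closed} $(\infty,1)$-category with finite colimits satisfying descent has a natural number object.

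Dependent products are central to the arguments of both \cite{Ras21} and \cite{SW24}. To define a map out of the natural numbers, one forms an object of partial maps, defined below a variable bound, and argues by induction on the bound. Without local Cartesian closure there is no such object. There is also no object expressing that a map is an equivalence, and no bounded universal quantifier is given.

We show that none of this is needed. The proof has three steps. First we follow Sattler and W\"arn in dividing $\Omega S^1$ into a lower and an upper half (Section~\ref{sec:integers}). Next comes the new ingredient: the coequalizer of an internal forest, whose height function takes values in the upper half, is its object of roots (Section~\ref{sec:forests}). Raising a bound on the height attaches leaves to the forest. This is not invertible on vertices, but it is invertible on coequalizers, and so the universal property of $\Omega S^1$ applies. Finally, three particular forests show that the upper half is a natural number object (Section~\ref{sec:nno}).

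\subsection{Main Results}

The various notions of natural number object are recalled in Definition~\ref{def:nno}.

\begin{mainthm}\label{thm:A}
Let $\E$ be an $(\infty,1)$-category with finite limits and finite colimits satisfying descent. Then $\E$ has a parametrized natural number object, which is a summand of $\Omega S^1$. Moreover, the notions of parametrized, Lawvere, Freyd and Peano natural number object coincide in $\E$.
\end{mainthm}

For the existence statement, descent for coequalizers is used beyond universality only to produce an \emph{integer object} (Definition~\ref{def:integer}). What we really prove is the following criterion, which applies to ordinary categories as well.

\begin{mainthm}\label{thm:B}
Let $\E$ be an $(\infty,1)$-category with finite limits, universal finite colimits and disjoint coproducts. Then $\E$ has a parametrized natural number object if and only if it has an integer object.
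\end{mainthm}

Finite sets show that descent cannot be replaced in Theorem~\ref{thm:A} by universality and disjointness. Two other improvements suggest themselves. Since Sattler and W\"arn use no colimits besides coproducts and the circle, one might hope to manage with these alone. Since the loop space of a wedge of circles is a free group, one might hope to obtain all free monoids, so that $\E$ would be a higher version of an arithmetic universe \cite{Mai10}. We show in Section~\ref{sec:limits} that both hopes are false.

\begin{mainthm}\label{thm:C}
\leavevmode
\begin{enumerate}
\item There is an $(\infty,1)$-category with finite limits, and with finite coproducts and a circle satisfying descent, which has no Lawvere natural number object.
\item There is an $(\infty,1)$-category with finite limits and finite colimits satisfying descent, in which some $0$-truncated object has no list object.
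\end{enumerate}
\end{mainthm}

\subsection{Background}

We use the basic theory of $(\infty,1)$-categories as in \cite{Lur09}. The universal property of $\Omega S^1$ (Proposition~\ref{prop:circle}) is known from \cite{KvR19,Ras21}. The construction of the two halves and of the order relation in Subsection~\ref{sub:cuts} is taken from \cite{SW24}, as is the idea of indexing approximations by an integer so that the induction step becomes invertible. We reprove these facts to make clear that they use no dependent products. For ordinary toposes, the comparison of the definitions of natural number object is \cite[Theorem D5.1.2]{Joh02}.

Sattler and W\"arn point out a gap in the proof in \cite{Ras21} that $\Omega S^1$ is $0$-truncated. We never assume this statement. It comes out at the end as Corollary~\ref{cor:truncated}.

\subsection{Notation \& Convention}\label{sub:notation}

The colimit of a diagram $X\colon I\to\E$ \emph{satisfies descent} if pullback induces an equivalence
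\[
\E_{/\colim X}\longrightarrow \lim_{i\in I^{op}}\E_{/X_i}.
\]
If $\E$ has pullbacks and $I$-indexed colimits, this is equivalent to the following. A cocone over the colimit cocone of $X$, whose restriction to $I$ is Cartesian over $X$, is a colimit if and only if the whole transformation is Cartesian \cite[Section 6.1.3]{Lur09}.

In Sections~\ref{sec:integers}--\ref{sec:nno}, \emph{$\E$ has finite limits, universal finite colimits and disjoint coproducts}. These conditions pass to slices, and they hold if all finite colimits satisfy descent. We say so explicitly when we need descent itself.

A subobject is \emph{complemented} if it is a summand of a binary coproduct. The complemented subobjects of an object form a Boolean algebra, and pullback preserves its operations. We describe maps and complemented subobjects by formulas whose variables are generalized elements. An implication between such formulas is an inclusion of subobjects. The notation $f\simeq g$ asserts that a homotopy exists.

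We use one standard fact about coherence. Suppose that we are given a diagram $X\colon I\to\E$ and subobjects $X'_i\hookrightarrow X_i$ preserved by the maps of the diagram. Then these form a subdiagram $X'\to X$ in an essentially unique way, because a lift through a monomorphism is unique if it exists.

We write $\End(\E)=\Fun(\Delta^1/\partial\Delta^1,\E)$ for the $(\infty,1)$-category of objects with an endomorphism. An \emph{equivariant map} $(X,f)\to(Y,g)$ is a morphism in it, that is, a map $k\colon X\to Y$ with a homotopy $kf\simeq gk$. The full subcategory on the pairs $(X,f)$ with $f$ an equivalence is $\Aut(\E)$. The coequalizer of $\id_X$ and $f$ is denoted by $X/f$, so that
\[
\Map(X/f,Y)\simeq\Map((X,f),(Y,\id)).
\]

\section{The Loop Space of the Circle as an Integer Object}\label{sec:integers}

In this section we extract from the circle the two things we need: an induction principle for invertible steps, and an order relation.

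\subsection{Integer Objects from Descent}

\begin{definition}\label{def:integer}
An \emph{integer object} is an object $(Z,S)$ of $\Aut(\E)$ with a point $0\colon 1\to Z$ such that, for all $B$ in $\E$ and $(Y,g)$ in $\Aut(\E)$, restriction along $0\times\id_B$ is an equivalence
\[
\Map((Z\times B,S\times\id),(Y,g))\longrightarrow\Map(B,Y).
\]
\end{definition}

In other words, $B\mapsto(Z\times B,S\times\id)$ is left adjoint to the forgetful functor $\Aut(\E)\to\E$.

\begin{remark}\label{rem:integer}
The definition has three immediate consequences.
\begin{enumerate}
\item The projection $(Z\times B)/(S\times\id)\to B$ is an equivalence, as we see by taking $g=\id$. In particular $Z/S\simeq 1$.
\item $Z\times B$ is an integer object in $\E_{/B}$, since mapping spaces in a slice are fibers of mapping spaces in $\E$.
\item $(Z,S^{-1})$ with the point $S^{-1}0$ is again an integer object. Indeed, inverting both automorphisms does not change the space of equivariant maps, and evaluation at $S^{-1}0$ differs from evaluation at $0$ by an equivalence.
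\end{enumerate}
\end{remark}

Let $S^1$ be the coequalizer $1/\id$, let $b\colon 1\to S^1$ be its base point, and put $\Omega S^1=1\times_{S^1}1$.

\begin{proposition}\label{prop:circle}
If the colimit $S^1$ satisfies descent, then $\Omega S^1$ is an integer object.
\end{proposition}

\begin{proof}
Descent gives an equivalence $\Phi\colon\E_{/S^1}\to\Aut(\E)$ under which the forgetful functor corresponds to $b^*$. Put $(Z,S)=\Phi(b)$, so that $Z=\Omega S^1$. The functor $b^*$ has the left adjoint $b_!$, and $b_!B$ is the product in $\E_{/S^1}$ of $b$ with the projection $B\times S^1\to S^1$. As $\Phi(B\times S^1)\simeq(B,\id)$, we get $\Phi(b_!B)\simeq(Z\times B,S\times\id)$. The unit $B\to Z\times B$ is $0\times\id_B$, where $0$ is the constant loop.
\end{proof}

For the rest of this section and in the next, we fix an integer object $(Z,0,S)$.

\subsection{Translations and Induction}

For $(T,t)$ in $\Aut(\E)$, let $\epsilon_t\colon Z\times T\to T$ be the counit of the adjunction. It should be read as $(u,x)\mapsto t^u x$. Put $\theta_t=(\pr_1,\epsilon_t)\colon Z\times T\to Z\times T$. This map restricts to the identity over $0$, and it satisfies
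\begin{equation}\label{eq:theta}
\theta_t\circ(S\times\id)\simeq(S\times t)\circ\theta_t,
\qquad
\theta_t\circ(\id\times t)\simeq(\id\times t)\circ\theta_t .
\end{equation}
The first homotopy is the equivariance of the counit. The second is its naturality with respect to the endomorphism $t$ of $(T,t)$.

\begin{lemma}\label{lem:shear}
The map $\theta_t$ is an equivalence.
\end{lemma}

\begin{proof}
From \eqref{eq:theta} we get $\theta_t\circ(S\times t^{-1})\simeq(S\times\id)\circ\theta_t$. Together with the first homotopy in \eqref{eq:theta} for $t^{-1}$, this shows that $\theta_t\theta_{t^{-1}}$ commutes with $S\times\id$ up to homotopy. It also restricts to the identity over $0$, so it is homotopic to the identity by Definition~\ref{def:integer}. Now exchange $t$ and $t^{-1}$.
\end{proof}

The map $\epsilon_S(-,0)\colon Z\to Z$ is equivariant and preserves $0$. Hence it is homotopic to the identity, that is,
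\begin{equation}\label{eq:diagonal}
\theta_S(u,0)\simeq(u,u).
\end{equation}

\begin{lemma}[Integer induction]\label{lem:induction}
A morphism in $\Aut(\E)_{/(Z,S)}$ is an equivalence as soon as it induces an equivalence on the fibers over $0$.
\end{lemma}

\begin{proof}
Let $\pi\colon(T,t)\to(Z,S)$ be an object with fiber $T_0$ over $0$. In the diagram
\[
\begin{tikzcd}
Z\times T \arrow[r,"\theta_t"] \arrow[d,"\id\times\pi"'] & Z\times T \arrow[r,"\pr_2"] \arrow[d,"\id\times\pi"] & T \arrow[d,"\pi"]\\
Z\times Z \arrow[r,"\theta_S"'] & Z\times Z \arrow[r,"\pr_2"'] & Z
\end{tikzcd}
\]
both squares are pullbacks, the left one by Lemma~\ref{lem:shear}. Restrict the left column along $(\id,0)\colon Z\to Z\times Z$. By \eqref{eq:diagonal} the bottom composite becomes an equivalence. So $\epsilon_t$ restricts to an equivalence $Z\times T_0\to T$. This equivalence is natural in $\pi$, which proves the claim.
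\end{proof}

We define \emph{subtraction} by $x-u=\pr_2\,\theta_S^{-1}(u,x)$. From \eqref{eq:theta} and \eqref{eq:diagonal} we read off
\begin{equation}\label{eq:minus}
x-0\simeq x,\qquad u-u\simeq 0,\qquad Sx-u\simeq S(x-u),\qquad Sx-Su\simeq x-u .
\end{equation}
Moreover, by \eqref{eq:diagonal} the diagonal of $Z$ is the pullback of $0\colon 1\to Z$ along subtraction. In particular, $x-u\simeq 0$ implies $x\simeq u$.

\subsection{Cutting the Integers in Half}\label{sub:cuts}

\begin{definition}
A \emph{cut} is a complemented subobject $N\subseteq Z$ such that $SN\subseteq N$, $0\in N$ and $S^{-1}0\notin N$. Here the last condition means that $S^{-1}0$ factors through the complement $N^c$.
\end{definition}

Cuts are stable under passage to slices. If $N$ is a cut, then $N^c$ is a cut for the integer object $(Z,S^{-1}0,S^{-1})$.

\begin{proposition}[Sattler--W\"arn]\label{prop:cut}
There exists a cut.
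\end{proposition}

\begin{proof}
We first show that $Z\simeq Z\sqcup Z$. Define an automorphism $r$ of $Z\sqcup Z$ by $r\iota_0=\iota_1$ and $r\iota_1=\iota_0S$. Let
\[
c\colon(Z,S)\to(Z\sqcup Z,r),\qquad d\colon(Z,S)\to(Z,S^2)
\]
be the equivariant maps with $c0\simeq\iota_00$ and $d0\simeq 0$, and put $k=[d,Sd]\colon Z\sqcup Z\to Z$. Then $kr\simeq Sk$, so $kc\simeq\id$ by Definition~\ref{def:integer}. The maps $cd$ and $\iota_0$ are both equivariant from $(Z,S)$ to $(Z\sqcup Z,r^2)$ and agree at $0$. Thus $cd\simeq\iota_0$, and then $cSd\simeq rcd\simeq\iota_1$. Hence $ck\simeq\id$.

Now take two copies $Z_-$ and $Z_+$ of $Z$, and let $a$ be the automorphism
\[
Z_-\sqcup Z_+\simeq(Z_-\sqcup Z)\sqcup Z_+\simeq Z_-\sqcup(Z\sqcup Z_+)\simeq Z_-\sqcup Z_+ .
\]
It maps $Z_+$ into itself. The point $0$ of the middle summand gives a point $y\in Z_+$ with $a^{-1}y\in Z_-$. The preimage of $Z_+$ under the equivariant map $Z\to Z_-\sqcup Z_+$ sending $0$ to $y$ is a cut.
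\end{proof}

Given a cut $N$, we define a complemented subobject of $Z\times Z$ by
\[
x<u\quad\Longleftrightarrow\quad x-u\notin N .
\]

\begin{lemma}\label{lem:order}
This relation has the following properties.
\begin{enumerate}
\item $x<u$ if and only if $Sx<Su$.
\item If $x<u$, then $x<Su$.
\item $x<Sx$.
\item $x<0$ if and only if $x\notin N$.
\end{enumerate}
\end{lemma}

\begin{proof}
All four follow from \eqref{eq:minus}. For (2), note that $x-u\simeq S(x-Su)$ and $SN\subseteq N$. For (3), note that $x-Sx\simeq S^{-1}0$.
\end{proof}

We do not know yet that $<$ is transitive, or that $0$ is the only element of $N\setminus SN$. Neither fact is used in the next section.

\section{Forests in \texorpdfstring{$(\infty,1)$}{(oo,1)}-Categories}\label{sec:forests}

This section contains the replacement for partial maps. In addition to the integer object we fix a cut $N$.

\subsection{Graphs and Forests}

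A \emph{graph} $\Gamma$ is a pair of maps $d_0,d_1\colon E\to V$, and its \emph{realization} $|\Gamma|$ is their coequalizer. The indexing category is free on two arrows. So a map of graphs consists of maps on edges and on vertices, with one homotopy for each $d_i$ and no further coherence. Likewise, a section of a map of graphs $\Gamma'\to\Gamma$ consists of sections $\sigma_E$ and $\sigma_V$, together with homotopies $d_i\sigma_E\simeq\sigma_Vd_i$ in $\E_{/V}$ for $i=0,1$.

\begin{lemma}[Attaching leaves]\label{lem:leaves}
Let $\Gamma=(E\rightrightarrows V)$ be a subgraph of $\Gamma'=(E\sqcup W\rightrightarrows V\sqcup W)$. Assume that $d_0|_W$ is the inclusion of the summand $W$ and that $d_1|_W$ factors through $V$. Then $|\Gamma|\to|\Gamma'|$ is an equivalence.
\end{lemma}

\begin{proof}
A map $|\Gamma'|\to Y$ consists of a map $|\Gamma|\to Y$, a map $w\colon W\to Y$, and a homotopy from $w$ to the composite $W\to V\to|\Gamma|\to Y$. Given the first of these data, the other two range over a contractible space.
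\end{proof}

\begin{definition}
A \emph{forest} with \emph{roots} $R$ is a graph with vertices $V=R\sqcup E$ and edges $E$, in which $d_0$ is the inclusion of the summand and $p=d_1$ satisfies the following condition. There is a map $h\colon E\to N$, the \emph{height}, with $Shp\simeq h$ on $p^{-1}(E)$.
\end{definition}

Thus every vertex which is not a root is joined by an edge to a parent. The parent is either a root or has height one less.

\subsection{A Forest Collapses onto its Roots}

\begin{theorem}\label{thm:forest}
For every forest $\Gamma$ with roots $R$, the canonical map $j\colon R\to|\Gamma|$ is an equivalence.
\end{theorem}

\begin{proof}
\emph{Step 1: Bounding the height.}
Consider the graph $Z\times\Gamma$ with its automorphism $S\times\id$, and the complemented subobjects
\[
\widetilde E=\{(u,e)\in Z\times E : he<u\},\qquad \widetilde V=(Z\times R)\sqcup\widetilde E\subseteq Z\times V .
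\]
Define $\widetilde E^-$ and $\widetilde V^-$ in the same way, using the condition $he<S^{-1}u$. By Lemma~\ref{lem:order}(2) they are contained in $\widetilde E$ and $\widetilde V$. The map $S\times\id$ restricts to equivalences $\widetilde E\to\widetilde E^-$ and $\widetilde V\to\widetilde V^-$. Moreover,
\begin{equation}\label{eq:parent}
(\id\times p)(\widetilde E)\subseteq\widetilde V^- .
\end{equation}
Indeed, suppose that $he<u$ and $pe\in E$. Then $Shpe<u$, and so $hpe<S^{-1}u$ by Lemma~\ref{lem:order}(1).

We therefore have subgraphs $\widetilde\Gamma^-\subseteq\widetilde\Gamma\subseteq Z\times\Gamma$, and $S\times\id$ restricts to an endomorphism $t$ of $\widetilde\Gamma$. By the fact about subdiagrams in Subsection~\ref{sub:notation}, $(\widetilde\Gamma,t)$ is a graph in $\End(\E)$, lying over both $(Z,S)$ and $(\Gamma,\id)$. It contains $Z\times R$ as a subgraph without edges.

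\emph{Step 2: The map $Z\times R\to|\widetilde\Gamma|$ is an equivalence.}
The endomorphism $t$ is the equivalence $\widetilde\Gamma\to\widetilde\Gamma^-$ followed by the inclusion $\widetilde\Gamma^-\subseteq\widetilde\Gamma$. By \eqref{eq:parent}, this inclusion satisfies the assumptions of Lemma~\ref{lem:leaves} with $W=\widetilde E\setminus\widetilde E^-$. Hence $|t|$ is an equivalence, and $Z\times R\to|\widetilde\Gamma|$ is a morphism in $\Aut(\E)_{/(Z,S)}$.

Coequalizers are universal, so the fiber of $|\widetilde\Gamma|$ over $0$ is the realization of the fiber of $\widetilde\Gamma$ over $0$. Since $h$ takes values in $N$, Lemma~\ref{lem:order}(4) shows that this graph has vertices $R$ and no edges. The claim now follows from Lemma~\ref{lem:induction}.

\emph{Step 3: Forgetting the bound.}
Form the coequalizer $\overline\Gamma=\widetilde\Gamma/t$ in graphs over $\Gamma$, and let $\pi\colon\overline\Gamma\to\Gamma$ be its structure map. Its edges are $\overline E=\widetilde E/t$. By Remark~\ref{rem:integer}(1) its vertices are $\overline V=R\sqcup\overline E$, and $\pi$ is the identity on the summand $R$. Let $\bar\jmath\colon R\to|\overline\Gamma|$ be the canonical map. Since colimits commute with each other, $\bar\jmath$ is the map
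\[
(Z\times R)/(S\times\id)\longrightarrow|\widetilde\Gamma|/|t| ,
\]
which is an equivalence by Step 2.

\emph{Step 4: The map $\pi$ has a section.}
Let $q\colon\widetilde V\to\overline V$ be the quotient map, so that $qt\simeq q$ over $V$. Using Lemma~\ref{lem:order}(3), put
\[
\sigma_E(e)=q(She,e)\in\overline E,\qquad \sigma_V=\id_R\sqcup\sigma_E .
\]
These are sections on edges and on vertices. They are compatible with $d_0$, which is the inclusion of the second summand in both graphs.

It remains to find a homotopy over $V$ between the two lifts $d_1\sigma_E$ and $\sigma_Vp$ of $p\colon E\to V$. We do this separately on the summands $p^{-1}(R)$ and $p^{-1}(E)$. On the first, the space of lifts is contractible, because $\overline V\to V$ is an equivalence over $R$. On the second, we have
\[
d_1\sigma_E(e)\simeq q(She,pe)\simeq qt(he,pe)\simeq q(he,pe)\simeq q(Shpe,pe)\simeq\sigma_Vp(e).
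\]
All of these are homotopies over $V$. The middle one is $qt\simeq q$, and the fourth changes only the $Z$-coordinate of a map into $\widetilde V\subseteq Z\times V$. We obtain a section $\sigma\colon\Gamma\to\overline\Gamma$.

Finally, we have $|\sigma|\,j\simeq\bar\jmath$, $\ |\pi|\,\bar\jmath\simeq j$ and $|\pi|\,|\sigma|\simeq\id$. Hence $\bar\jmath^{\,-1}|\sigma|$ is an inverse of $j$.
\end{proof}

\section{Every Cut is a Natural Number Object}\label{sec:nno}

We now apply Theorem~\ref{thm:forest} three times. Two applications give Freyd's conditions, and the third gives recursion. We then compare the definitions, which completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{Notions of Natural Number Object}

An \emph{algebra} is a triple $(X,x\colon 1\to X,f\colon X\to X)$. Algebras form the $(\infty,1)$-category $\Alg(\E)=\E_{1/}\times_\E\End(\E)$. It has finite limits, and the forgetful functor to $\E$ is conservative and preserves them.

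\begin{definition}\label{def:nno}
An algebra $(N,o,s)$ is
\begin{enumerate}
\item a \emph{Lawvere} natural number object if it is initial in $\Alg(\E)$;
\item a \emph{parametrized} natural number object if, for all $B$ in $\E$ and $(Y,g)$ in $\End(\E)$, restriction along $o\times\id_B$ is an equivalence $\Map((N\times B,s\times\id),(Y,g))\to\Map(B,Y)$;
\item a \emph{Freyd} natural number object if $[o,s]\colon 1\sqcup N\to N$ is an equivalence and $N/s\simeq 1$;
\item a \emph{Peano} natural number object if $o$ and $s$ are disjoint monomorphisms, and every subobject of $N$ closed under $o$ and $s$ is all of $N$.
\end{enumerate}
\end{definition}

The fiber of the map in (2) over $y\colon B\to Y$ is the space of algebra maps $N\times B\to Y\times B$ in $\E_{/B}$, where the target is pointed by $y$. So (2) holds if $N\times B$ is a Lawvere natural number object in $\E_{/B}$ for every $B$. Taking $B=1$ shows that (2) implies (1). In the absence of exponentials, (2) is the notion needed for primitive recursion.

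In the next two subsections $N$ is a cut in an integer object $(Z,0,S)$. We regard it as an algebra $(N,o,s)$ by restricting $0$ and $S$.

\subsection{A Cut Satisfies Freyd's Conditions}

\begin{proposition}\label{prop:freyd}
$(N,o,s)$ is a Freyd natural number object.
\end{proposition}

\begin{proof}
Put $D=N\setminus SN$, so that $N=D\sqcup SN$. Consider the forest with vertices $N$, roots $D$, edges $SN$ and $p=S^{-1}$, with the inclusion as height. Under the equivalence $S\colon N\to SN$ it becomes the graph $s,\id\colon N\rightrightarrows N$. So Theorem~\ref{thm:forest} gives $D\simeq N/s$.

Next consider the graph $\Gamma$ with vertices $Z=N\sqcup N^c$, edges $N^c$ and $p=S$. With the identity as height, it is a forest with roots $N$ for the integer object $(Z,S^{-1}0,S^{-1})$ and its cut $N^c$. So $j\colon N\to|\Gamma|$ is an equivalence. The graph $\id,S\colon Z\rightrightarrows Z$ is obtained from $\Gamma$ by adding the edges $N$. Hence $Z/S$ is the coequalizer of $j,js\colon N\rightrightarrows|\Gamma|$, and we conclude that $N/s\simeq Z/S\simeq 1$.

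It follows that $D$ is terminal. Since $0\in D$, the map $[o,s]\colon 1\sqcup N\to D\sqcup SN$ is an equivalence.
\end{proof}

\begin{corollary}\label{cor:truncated}
The diagonal of an integer object is a complemented monomorphism. In particular, $Z$ and $N$ are $0$-truncated.
\end{corollary}

\begin{proof}
Choose a cut. Then $0\colon 1\to Z$ is the inclusion of the summand $D$, and the diagonal is its pullback along subtraction.
\end{proof}

\subsection{A Cut Satisfies Lawvere's Condition}

\begin{lemma}\label{lem:existence}
For every algebra $(X,x,f)$ there is an algebra map $N\to X$.
\end{lemma}

\begin{proof}
Let $q\colon N\times X\to C$ be the coequalizer of
\[
s\times\id,\ \id\times f\colon N\times X\rightrightarrows N\times X .
\]
By Proposition~\ref{prop:freyd} this graph is a forest with roots $X$. Its edges are $SN\times X$, the parent of $(sn,y)$ is $(n,fy)$, and the height is the first projection. So $j=q(o,-)\colon X\to C$ is an equivalence.

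The map $\id\times f$ commutes with both maps of the graph. Hence it induces $\bar f\colon C\to C$ with $\bar fq\simeq q(\id\times f)$. It follows that $\bar fj\simeq jf$ and $\bar fq\simeq q(s\times\id)$. So $\varphi=j^{-1}q$ satisfies $\varphi(o,-)\simeq\id_X$ and
\[
\varphi\circ(s\times\id)\simeq j^{-1}\bar fq\simeq f\varphi .
\]
Then $\varphi(-,x)\colon N\to X$, with the resulting two homotopies, is an algebra map.
\end{proof}

\begin{lemma}\label{lem:endo}
Every algebra map $k\colon N\to N$ is an equivalence.
\end{lemma}

\begin{proof}
Define $\delta\colon N\to Z$ by $\delta(n)=kn-n$. By \eqref{eq:minus} we have $\delta s\simeq\delta$, so $\delta$ factors through $N/s\simeq 1$. As $\delta(o)\simeq 0$, it is constant at $0$. Thus $kn\simeq n$ as maps to $Z$. Since $N\to Z$ is a monomorphism, the underlying map of $k$ is homotopic to the identity.
\end{proof}

\begin{theorem}\label{thm:cut}
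Every cut in an integer object is a parametrized natural number object.
\end{theorem}

\begin{proof}
Our assumptions on $\E$, integer objects and cuts all pass to slices. So it suffices to prove that $N$ is initial in $\Alg(\E)$.

Every algebra map $r\colon P\to N$ has a section in $\Alg(\E)$. Indeed, Lemma~\ref{lem:existence} gives $i\colon N\to P$, and $ri$ is invertible by Lemma~\ref{lem:endo}.

Now let $X$ be an algebra. The space $\Map_{\Alg(\E)}(N,X)$ is non-empty by Lemma~\ref{lem:existence}. A map from a sphere $\partial\Delta^{m}$, $m\geq1$, into this space is the same as an algebra map from $N$ to the finite limit $X^{\partial\Delta^m}$. The pullback of the diagonal $X\to X^{\partial\Delta^m}$ along that map has a section. This means that the map from the sphere is homotopic to a constant map. Therefore $\Map_{\Alg(\E)}(N,X)$ is contractible.
\end{proof}

\subsection{Comparing the Definitions}

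Let $(M,o,s)$ be an algebra such that $[o,s]\colon 1\sqcup M\to M$ is an equivalence. Its \emph{double} is the object $Z_M=M_-\sqcup M_+$, with the point $o_+$ and the automorphism $S_M$ given by
\[
(sm)_-\mapsto m_-,\qquad o_-\mapsto o_+,\qquad m_+\mapsto(sm)_+ .
\]
Let $(Y,g)$ be in $\Aut(\E)$. Decomposing the homotopy of an equivariant map over these three summands gives the following description.
\begin{itemize}
\item[$(*)$] An equivariant map $Z_M\times B\to(Y,g)$ is the same as a pair of equivariant maps $\varphi_+\colon M\times B\to(Y,g)$ and $\varphi_-\colon M\times B\to(Y,g^{-1})$, together with a homotopy $g\varphi_-(o,-)\simeq\varphi_+(o,-)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
An integer object has a cut by Proposition~\ref{prop:cut}, and Theorem~\ref{thm:cut} applies to it. Conversely, let $M$ be a parametrized natural number object. It is an initial algebra for the functor $1\sqcup(-)$, so $[o,s]$ is an equivalence by Lambek's lemma. By $(*)$ its double is an integer object.
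\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:circle}, $Z=\Omega S^1$ is an integer object. Let $N$ be a cut in it. Then $N$ is a parametrized, Lawvere and Freyd natural number object by Theorem~\ref{thm:cut} and Proposition~\ref{prop:freyd}. It is a Peano natural number object too, because $[o,s]$ is an equivalence and the inclusion of any subalgebra has a section. It remains to show that an algebra $(M,o,s)$ of any of the four kinds is equivalent to $N$. This is clear for the first two.

\emph{Suppose that $M$ is a Freyd natural number object.} Taking $B=1$ and $g=\id$ in $(*)$ shows that $Z_M/S_M\simeq 1$. So the pointed equivariant map $Z\to Z_M$ induces an equivalence $Z/S\to Z_M/S_M$. By descent, the functor $(X,f)\mapsto X/f$ is an equivalence $\Aut(\E)\to\E_{/S^1}$. Hence $Z\to Z_M$ is an equivalence, and $Z_M$ is an integer object. Since $M_+$ is a cut in it, $M$ is initial by Theorem~\ref{thm:cut}.

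\emph{Suppose that $M$ is a Peano natural number object.} Then $[o,s]\colon 1\sqcup M\to M$ is a monomorphism and defines a subobject closed under $o$ and $s$. So it is an equivalence. Let $k\colon N\to M$ be the algebra map. By the Peano condition it suffices to show that $k$ is a monomorphism. Equivalently, we must show that the first projection $r$ from the algebra $P=N\times_MN$ to $N$ is an equivalence.

The functor $1\sqcup(-)$ preserves pullbacks, so the structure map $1\sqcup P\to P$ is an equivalence as well. This identifies $r$ with $\id_1\sqcup r$, and so the fiber of $r$ over $o$ is terminal. By Proposition~\ref{prop:freyd} we have $N^c=S^{-1}N^c\sqcup\{S^{-1}0\}$. Define an automorphism of $N^c\sqcup P$ which is $S$ on $S^{-1}N^c$, sends $S^{-1}0$ to the point of $P$, and is the successor on $P$. Then $\id\sqcup r\colon N^c\sqcup P\to Z$ is equivariant and has terminal fiber over $0$. By Lemma~\ref{lem:induction} it is an equivalence, and hence so is $r$.
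\end{proof}

Freyd's conditions mention only the terminal object and finite colimits, so we obtain the following.

\begin{corollary}
Let $F$ be a functor between $(\infty,1)$-categories with finite limits and finite colimits satisfying descent. If $F$ preserves the terminal object and finite colimits, then it preserves the natural number object.
\end{corollary}

\section{The Limits of Descent}\label{sec:limits}

In this last section we construct the two examples of Theorem~\ref{thm:C}. The standing assumptions on $\E$ are no longer in force.

\subsection{The Circle is not Enough}

The idea is to impose a finiteness condition which the iterates of an automorphism satisfy automatically, but the iterates of an endomorphism need not.

\begin{lemma}\label{lem:C}
There is a small category $\C$ with finite limits, in which all automorphism groups are finite, and which has maps $c\colon 1\to X$ and $f\colon X\to X$ such that the maps $f^nc$, $n\geq0$, are pairwise distinct.
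\end{lemma}

\begin{proof}
Let $\C$ be the opposite of a skeleton of the category of finitely generated algebras $(A,a_0,\alpha)$ in sets. Finite colimits of such algebras are finitely generated, so $\C$ has finite limits. Its terminal object is the initial algebra $\mathbb{N}$. The free algebra $X$ on one generator represents the underlying set. Let $c$ and $f$ correspond to the operations $a_0$ and $\alpha$. Then $f^nc$ corresponds to $n\in\mathbb{N}$.

A finitely generated algebra $A$ is the union of finitely many forward orbits of $\alpha$. So the set $F$ of elements which are periodic or lie outside $\alpha(A)$ is finite. It also generates $A$. Indeed, an element which is not generated by $A\setminus\alpha(A)$ lies in $\alpha^n(A)$ for all $n$. It then occurs twice in one of the finitely many orbits, and so it is periodic. Every automorphism permutes $F$, and hence there are only finitely many.
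\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Let $\Fam(\C)$ be the $(\infty,1)$-category of families $(C_i)_{i\in I}$, that is, of functors from a space $I$ to $\C$. A morphism $(C_i)_{i\in I}\to(C'_{i'})_{i'\in I'}$ is a map $\phi\colon I\to I'$ together with a natural family of \emph{components} $C_i\to C'_{\phi i}$. Finite limits of families are formed by taking the limit of the indexing spaces and then limits in $\C$. Colimits indexed by a space are formed by taking the colimit of the indexing spaces, and the components of the coprojections are isomorphisms.

Sending a family to the colimit of the presheaves represented by the $C_i$ embeds $\Fam(\C)$ fully faithfully in the $(\infty,1)$-topos of presheaves on $\C$. The embedding preserves these limits and colimits. So colimits indexed by spaces satisfy descent in $\Fam(\C)$.

Call a morphism \emph{bounded} if its components lie in finitely many isomorphism classes of arrows of $\C$. Call a family bounded if its identity is. Since automorphism groups in $\C$ are finite, each isomorphism class contains only finitely many arrows between two given objects. So the diagrams of a fixed finite shape whose arrows lie in finitely many given classes themselves form finitely many isomorphism classes.

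We apply this to composable pairs, cospans and commutative squares. It shows that the bounded families and bounded morphisms form a subcategory $\E$, that the pullback square of a bounded cospan is bounded, and that the map into it induced by a bounded square is bounded. The map from a bounded family to the terminal object is bounded, and so is any equivalence between bounded families. Thus $\E$ has finite limits, and the inclusion $\E\to\Fam(\C)$ is conservative and preserves them.

Let $K$ be a space with finitely many components. The colimit in $\Fam(\C)$ of a diagram $K\to\E$ is bounded, as are its coprojections. A map from it to a bounded family is bounded if and only if its restrictions along the coprojections are. So $\E$ has $K$-indexed colimits, and the inclusion preserves them. They satisfy descent by the second formulation in Subsection~\ref{sub:notation}. This covers finite coproducts and the circle.

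Suppose that $(M,o,s)$ is a Lawvere natural number object in $\E$. Regard $(X,c,f)$ as an algebra in $\E$ indexed by a point, and let $k\colon M\to X$ be the algebra map. By Lambek's lemma each $s^no\colon 1\to M$ is a coproduct inclusion, so its component is an isomorphism. Since $ks^no\simeq f^nc$, each arrow $f^nc$ is isomorphic to a component of $k$. These arrows lie in infinitely many isomorphism classes, so $k$ is not bounded. This is a contradiction.
\end{proof}

The proof of Proposition~\ref{prop:circle} shows that this $\E$ has an integer object. So dependent products cannot simply be omitted from the theorem of Sattler and W\"arn, and coequalizers cannot be omitted from Theorem~\ref{thm:B}.

\subsection{List Objects need not Exist}

A \emph{list object} on $X$ is an initial algebra for the functor $Y\mapsto 1\sqcup(X\times Y)$. The case $X=1$ is a Lawvere natural number object. Our example consists of finite-dimensional simplicial spaces. The point is that the powers of $\Delta^1$ have unbounded dimension, and the work lies in proving descent.

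Let $\Ps$ be the $(\infty,1)$-topos of simplicial spaces. Put $J=\Delta^1$ and $K=1\sqcup_J1$ in $\Ps$. For $Y$ in $\Ps$, let $\pi_0Y$ be the simplicial set of levelwise components. An $n$-simplex of $Y$ is \emph{degenerate at} $j$, where $0\leq j<n$, if its class in $\pi_0Y$ lies in the image of $s_j$. We write $\dim Y$ for the dimension of $\pi_0Y$. By the Eilenberg--Zilber lemma, this is the supremum over all simplices of the number of positions at which the simplex is not degenerate.

Call $Y$ \emph{separated} if all its degeneracy maps are monomorphisms. Such simplicial spaces are called complete in \cite{GKT18}. Every simplicial set is separated.

For $-1\leq l\leq n$, let $\alpha_l\colon[n]\to[1]$ be the map with $\alpha_l^{-1}(0)=\{0,\dots,l\}$. The prism $J\times\Delta^m$ has the top simplices $(\alpha_i,\sigma^i)\colon\Delta^{m+1}\to J\times\Delta^m$ for $0\leq i\leq m$, where $\sigma^i$ is the $i$th codegeneracy.

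\begin{lemma}\label{lem:separated}
The following are equivalent for $Y$ in $\Ps$.
\begin{enumerate}
\item $Y$ is separated.
\item $Y\to Y^J$ is a monomorphism.
\item $Y\to Y^K$ is an equivalence.
\end{enumerate}
In that case a map $J\times\Delta^m\to Y$ factors through $\Delta^m$ if and only if, for every $i$, it sends the $i$th top simplex to a simplex degenerate at $i$.
\end{lemma}

\begin{proof}
The decomposition of the prism gives $(Y^J)_m\simeq Y_{m+1}\times_{Y_m}\dots\times_{Y_m}Y_{m+1}$. The map from $Y_m$ is the fiber product of $s_0,\dots,s_m$ over the identities of $Y_m$. This proves that (1) implies (2), and also the last statement.

The top simplex $(\alpha_i,\sigma^i)$ has a retraction over $\Delta^m$. It sends $(\varepsilon,j)$ to $j$, $i+\varepsilon$ or $j+1$ according as $j<i$, $j=i$ or $j>i$. So $s_i$ is a retract of $Y_m\to(Y^J)_m$, and (2) implies (1). Finally, (2) and (3) are equivalent because $Y^K\simeq Y\times_{Y^J}Y$.
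\end{proof}

Let $\E\subseteq\Ps$ be the full subcategory of separated simplicial spaces of finite dimension. The key property of its objects is that they have no non-constant families of equivalences indexed by $J$.

\begin{lemma}\label{lem:rigid}
Let $A$ and $B$ be in $\E$, and let $H\colon J\times A\to B$ be a map such that $(\pr_1,H)\colon J\times A\to J\times B$ is an equivalence. Then $H$ factors through the projection to $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:separated} we must show that $H(\alpha_i,s_ia)$ is degenerate at $i$ for all $a\in A_m$ and $0\leq i\leq m$. This only involves $\pi_0$, so we may assume that $A$ and $B$ are simplicial sets. Composing with the inverse of $H(0,-)$, we may also assume that $A=B$ and $H(0,-)=\id$.

For each $\alpha\colon[n]\to[1]$ we have a permutation $g_\alpha=H(\alpha,-)$ of $A_n$, and $\rho^*g_\alpha=g_{\alpha\rho}\,\rho^*$ for every simplicial operator $\rho$. Write $g_l$ for $g_{\alpha_l}$, so that $g_n$ is the identity on $A_n$. If $l\neq j$, then $\alpha_l$ factors through $\sigma^j$. In that case $g_l$ permutes the simplices which are degenerate at $j$, and hence also those which are not.

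Suppose that the claim fails for some $a\in A_m$. Let $i$ be maximal such that $g_is_ia$ is not degenerate at $i$. For $i<l\leq m$ the simplex $g_ls_la$ is degenerate at $l$, so its faces $d_l$ and $d_{l+1}$ agree. These faces are $g_{l-1}a$ and $g_la$. It follows that $g_ia=g_ma=a$, and hence
\begin{equation}\label{eq:fixed}
g_{i+1}s_ia=s_ig_ia=s_ia .
\end{equation}

For $k\geq1$ consider the simplex
\[
c=g_i\,g_{i+1}\cdots g_{i+k-1}\,s_i^ka\in A_{m+k}.
\]
Fix $j$ with $i\leq j<i+k$. Let $\rho\colon[m+1]\to[m+k]$ be the injection which omits the elements of $\{i,\dots,i+k\}$ other than $j$ and $j+1$. Then $\rho^*s_i^ka=s_ia$. For $i\leq l<i+k$, the map $\alpha_l\rho$ is $\alpha_{i-1}$, $\alpha_i$ or $\alpha_{i+1}$ according as $l<j$, $l=j$ or $l>j$. Using \eqref{eq:fixed} we get
\[
\rho^*c=g_{i-1}^{\,j-i}\,g_i\,g_{i+1}^{\,i+k-1-j}\,s_ia=g_{i-1}^{\,j-i}\,g_i\,s_ia ,
\]
which is not degenerate at $i$. Since $\rho(i)=j$ and $\rho(i+1)=j+1$, the simplex $c$ is not degenerate at $j$. As there are $k$ choices of $j$, we have $\dim A\geq k$. This holds for every $k$, a contradiction.
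\end{proof}

To construct colimits we use nullification at $K$; see \cite[Section 2.3 and Appendix A]{RSS20} and \cite[Section 3]{ABFJ20}. Call a map $E\to B$ in $\Ps$ \emph{null} if $E\to E^K\times_{B^K}B$ is an equivalence. The fact we need is that the null maps are the right class of a factorization system whose left class is stable under base change.

Being null can be checked after pullback along all simplices $\Delta^n\to B$, since the comparison map commutes with base change. By Lemma~\ref{lem:separated}, $Y\to1$ is null if and only if $Y$ is separated. In particular, every map between separated objects is null. Factoring $P\to1$ gives a reflection $\eta\colon P\to LP$ onto the separated objects. It induces an isomorphism on $\pi_0$, because simplicial sets are separated.

\begin{proposition}\label{prop:example}
The $(\infty,1)$-category $\E$ has finite limits and finite colimits, and its finite colimits satisfy descent.
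\end{proposition}

\begin{proof}
\emph{Limits and colimits.} Separated objects are closed under limits in $\Ps$. If $A$, $B$ and $C$ are separated, then a simplex of $A\times_CB$ is degenerate at $j$ exactly when its images in $A$ and $B$ are. So $\dim(A\times_CB)\leq\dim A+\dim B$, and $\E$ is closed under finite limits.

Let $X\colon I\to\E$ be a finite diagram, with colimit $P$ in $\Ps$. Then $\pi_0LP\cong\pi_0P$ is a quotient of $\coprod_i\pi_0X_i$, so it has finite dimension. Hence $Q=LP$ is the colimit of $X$ in $\E$.

\emph{Full faithfulness.} By descent in $\Ps$, the limit $\lim_i\E_{/X_i}$ is a full subcategory of $\Ps_{/P}$, and the functor we have to study is $\eta^*\colon\E_{/Q}\to\lim_i\E_{/X_i}$. Let $E$ and $E'$ be in $\E_{/Q}$. The map $\eta^*E\to E$ is in the left class, and $E'\to Q$ is null. Therefore
\[
\Map_{/Q}(E,E')\simeq\Map_{/Q}(\eta^*E,E')\simeq\Map_{/P}(\eta^*E,\eta^*E').
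\]

\emph{Essential surjectivity.} Let $E\to P$ be a map whose pullbacks $E_i\to X_i$ lie in $\E$. Choose an uncountable regular cardinal $\kappa$ such that all $E_i$ and $X_i$ are levelwise $\kappa$-small. Let $\U$ be the simplicial space with $\U_n$ the underlying groupoid of the levelwise $\kappa$-small objects of $\E_{/\Delta^n}$, the simplicial operators acting by pullback. By descent in $\Ps$, a map $B\to\U$ is the same as a map with target $B$ whose pullback along every simplex of $B$ is a levelwise $\kappa$-small object of $\E$. Every simplex of $P$ lifts to some $X_i$, so $E\to P$ is classified by a map $P\to\U$.

We claim that $\U$ is separated. By Lemma~\ref{lem:separated}, we must show for $A$ and $B$ in $\U_m$ that the map between spaces of equivalences
\[
\Eq_{/\Delta^m}(A,B)\longrightarrow\Eq_{/J\times\Delta^m}(J\times A,J\times B)
\]
is an equivalence. As $\Delta^m$ is $0$-truncated, the two sides are unions of components of $\Map(A,B)$ and $\Map(J\times A,B)$. The map is a monomorphism because $B$ is separated. It is surjective on components by Lemma~\ref{lem:rigid}: an element $H$ on the right is homotopic to $H(0,-)\circ\pr_2$, and $H(0,-)$ is an equivalence over $\Delta^m$.

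It follows that $P\to\U$ extends along $\eta$. This gives a map $E'\to Q$ with $\eta^*E'\simeq E$. Its pullbacks along simplices are maps between separated objects, so it is null, and $E'$ is separated. Since $\eta$ is surjective on $\pi_0$, so is $E\to E'$. Finally, $E\simeq\colim_iE_i$ has finite dimension, and hence so does $E'$. Thus $E'$ lies in $\E_{/Q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Take $\E$ as in Proposition~\ref{prop:example}, with its $0$-truncated object $J$. Finite products and finite coproducts in $\E$ are computed levelwise. If $M$ were a list object on $J$, then $M\simeq1\sqcup(J\times M)$ by Lambek's lemma. So $M$ would contain $J^n$ as a summand for every $n$. This is impossible, since $\dim J^n=n$.
\end{proof}

\begin{remark}
The $0$-truncated objects of this $\E$ are the finite-dimensional simplicial sets. By the same argument they do not form an arithmetic universe. The example also shows where an attempt to extract lists from free groups breaks down. We have $LK\simeq1$, so the suspension of $J$ in $\E$ is terminal. The wedge of circles indexed by $J$, that is, the coequalizer of $J\rightrightarrows1$, is then a single circle, and its loop space retains no information about $J$.
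\end{remark}

\end{document}
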